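\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{The Power of $\log\log N$ in Minimal G\'al Sums and in the Minimal Multiplicative Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest G\'al (GCD) sum and the smallest multiplicative energy of a probability vector on $\{1,\dots,N\}$. De la Bret\`eche, Munsch and Tenenbaum found the power of $\log N$ in each. They left the power of $\log\log N$ between $0$ and $3$ for the first, and between $3/2$ and $6$ for the second.

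We show that both powers exist, and we express them through an extremal problem for an Ornstein--Uhlenbeck process that is constrained to stay negative. The formula places the first power between $0.808$ and $0.840$ and the second between $2.318$ and $2.613$. In particular, no choice of weights makes the energy bound for the multiplication table sharp.
\end{abstract}

\section{Introduction}

The subject of this paper is a pair of minimization problems that arise whenever the Cauchy--Schwarz inequality is applied to a weighted set of products. Any choice of weights bounds the minima from above, and any test function on divisors or on products bounds them from below. We make the two bounds meet up to a factor $(\log\log N)^{o(1)}$.

Several ingredients are known. The two test functions that give the powers of $\log N$ for G\'al sums are from \cite{BMT}. Integers whose prime factors stay below a linear barrier were used by Ford \cite{Ford08,Ford07,Ford18}, and subsequently in \cite{BMT,Mas,XZ}. We add two things. First, \emph{all} nearly optimal weights must respect the barrier. Second, the best way of distributing the weight beneath the barrier is governed by a Gaussian problem.

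The remainder of this section recalls the two problems. Section~\ref{sec:gauss} introduces the Gaussian problem, Section~\ref{sec:results} states the results, and Section~\ref{sec:deriv} derives them. Two probabilistic arguments are deferred to the appendices.

\subsection{G\'al Sums}

With $c$ ranging over the probability vectors on $\{1,\dots,N\}$, let
\[
\mathcal V_N=N\min_c\sum_{m,n}\frac{(m,n)}{m+n}c_mc_n,\qquad
\mathcal T_N=N\min_c\sum_{m,n}\frac{(m,n)}{\sqrt{mn}}c_mc_n .
\]
The problem of evaluating these quantities was raised in \cite{BM,BMT}, in connection with the logarithmic factor in Burgess's inequality. The best bounds that we know of are \cite[Thm.~1.1]{BMT}
\begin{equation}\label{eq:old1}
(\log N)^{\eta}\ll\mathcal V_N\le\tfrac12\mathcal T_N\ll(\log N)^\eta(\log\log N)^3,\qquad \eta\approx0.16656 .
\end{equation}

\subsection{Multiplicative Energy}

The second quantity is
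\[
\mathcal E_N=N^2\min_c\sum_{n}\Bigl(\sum_{mm'=n}c_mc_{m'}\Bigr)^2 .
\]
With $\delta=1-(1+\log\log2)/\log 2\approx0.08607$, it satisfies \cite[Thm.~1.2]{BMT}
\begin{equation}\label{eq:old2}
(\log N)^\delta(\log\log N)^{3/2}\ll\mathcal E_N\ll(\log N)^\delta(\log\log N)^6 .
\end{equation}
The lower bound holds because the $N\times N$ multiplication table has at least $N^2/\mathcal E_N$ distinct entries, whereas by \cite{Ford08} their number is of order $N^2(\log N)^{-\delta}(\log\log N)^{-3/2}$.

The weights used for the upper bounds are indicators of barrier sets. For those sets the diagonal terms alone contribute $(\log\log N)^{3/2}$ in \eqref{eq:old1} and $(\log\log N)^3$ in \eqref{eq:old2}. The true exponents turn out to be smaller than these.

\section{A Gaussian Extremal Problem}\label{sec:gauss}

We treat the two problems together, writing $h=1$ for G\'al sums and $h=2$ for the energy. Let $b\approx0.355304$ solve $(b+b^2)\log(1+1/b)=1-b$, and let $\rho=b/(1+b)$. Put
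\[
(\beta,\lambda)=\begin{cases}\bigl(b+b^2,\ \log(1+1/b)\bigr)&h=1,\\ \bigl(1/\log4,\ \log2\bigr)&h=2,\end{cases}
\]
and
\[
\theta=\frac{\log(1/\beta)}{\lambda},\qquad Q=\beta\log\beta-\beta+1 .
\]
For $h=1$ we have $Q=\eta$ and $\theta\approx0.54583$. For $h=2$ we have $2Q=\delta$ and $\theta\approx0.47123$.

Let $X$ be a centered Gaussian vector or process, with independent copies $G_0,G_1,\dots$. Define $2h$ correlated copies of $X$, and a variable $Z$, as follows. For $h=1$,
\[
X^a=\sqrt\rho\,G_0+\sqrt{1-\rho}\,G_a\quad(a=1,2),\qquad Z=G_0 .
\]
For $h=2$,
\[
(X^1,X^2,X^3,X^4)=\tfrac1{\sqrt2}(G_1+G_2,\ G_3+G_4,\ G_1+G_3,\ G_2+G_4),
\]
and $Z=X^1+X^2=X^3+X^4$. Given $Z$, the first $h$ copies and the last $h$ copies are independent and have the same law. Hence, for $f\ge0$,
\begin{equation}\label{eq:R}
R(f):=\E\prod_{a\le 2h}f(X^a)=\E\Bigl[\E\Bigl[\prod_{a\le h}f(X^a)\Bigm|Z\Bigr]^2\Bigr]\ge(\E f)^{2h}.
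\end{equation}
For $0<\E f<\infty$ define
\[
\Psi(f)=h(1-\theta)\log\frac{\E f^2}{(\E f)^2}+\theta\log\frac{R(f)}{(\E f)^{2h}} .
\]
Both terms are nonnegative. Identifying an event with its indicator, we have
\[
\Psi(\cA)=\theta\log R(\cA)-h(1+\theta)\log\P(\cA).
\]

From now on $X$ is the stationary Ornstein--Uhlenbeck process with covariance $e^{-|u-u'|/2}$, so that $t\mapsto \sqrt t\,X_{\log t}$ is a Brownian motion. The event $\cN_L=\{X\le0\text{ on }[0,L]\}$ has probability $\pi^{-1}\arcsin e^{-L/2}\asymp e^{-L/2}$. Let
\[
\Phi(L)=\inf\{\Psi(\cA):\ \cA\subset\cN_L,\ \P(\cA)>0\}.
\]
Taking $\cA=\cN_L$ shows that $\Phi(L)\ll L$ for $L\geq2$.

\begin{proposition}\label{prop:ops}
Let $L\ge2$ and $\Psi(f),\Psi(\cA)\le CL$. Implied constants may depend on $C$.
\begin{itemize}
\item[(a)] If $V$ is centered and jointly Gaussian with $X$, and $\tilde f(V)=\E[f(X)|V]$, then $R(\tilde f)\le R(f)$ and $\Psi(\tilde f)\le\Psi(f)$.
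\item[(b)] For some $v\ge\E f/4$,
\[
\theta\log R(\{f>v/2\})-h(1+\theta)\log\P(v<f\le2v)\le\Psi(f)+O(\log L).
\]
In particular, $\Psi(\{v<f\le2v\})\le\Psi(f)+O(\log L)$.
\item[(c)] If $\cA'\subset\cA$ and $\P(\cA')\ge\P(\cA)/K$, then $\Psi(\cA')\le\Psi(\cA)+4\log K$.
\item[(d)] If $\cA$ depends only on the path on $[0,L]$, then adding a constant $\gamma\in[-1,1]$ to all its paths increases $\Psi$ by at most $O(1+|\gamma|L)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply the construction above to the pair $(X,V)$, which yields $Z_X$ and $Z_V$. Given $Z_X$, the copies $X^1,\dots,X^h$ are independent of $Z_V$. Therefore
\[
\E\Bigl[\prod_{a\le h}\tilde f(V^a)\Bigm|Z_V\Bigr]=\E\Bigl[\prod_{a\le h}f(X^a)\Bigm|Z_V\Bigr]
=\E\Bigl[\E\Bigl[\prod_{a\le h}f(X^a)\Bigm|Z_X\Bigr]\Bigm|Z_V\Bigr].
\]
Jensen's inequality gives $R(\tilde f)\le R(f)$, and it also gives $\E\tilde f^2\le\E f^2$.

(b) Normalize $\E f=1$, so that $\E f^2\le e^{O(L)}$. The ranges $f\le1/4$ and $f>4\E f^2$ each contribute at most $1/4$ to $\E f$. Hence one of $O(L)$ dyadic values $v\ge 1/4$ has $v\P(v<f\le 2v)\gg1/L$. Now insert $\E f^2\ge v^2\P(v<f\le2v)$ and $R(f)\ge(v/2)^{2h}R(\{f>v/2\})$ into the definition of $\Psi(f)$.

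(c) This holds because $R$ is monotone.

(d) The variable
\begin{equation}\label{eq:W}
W=\tfrac14\int_0^LX_u\,du+\tfrac12(X_0+X_L)
\end{equation}
has covariance $1$ with every $X_u$, $0\le u\le L$, and has variance $1+L/4$. The shifted process therefore has density $\exp(\gamma W-\gamma^2(1+L/4)/2)$. For any fixed $C'$, this density is $e^{O(|\gamma|L)}$ outside an event of probability $e^{-C'L}$ under either law. The same applies to the $2h$ copies, which are shifted by shifting the $G_i$. Since $\P(\cA)$ and $R(\cA)$ are at least $e^{-O(L)}$, the exceptional events are negligible.
\end{proof}

\begin{proposition}\label{prop:limit}
The limit $\Lambda=\lim_{L\to\infty}\Phi(L)/L$ exists. Moreover, for every $\zeta>0$ there is a $C_0$ such that, for all large $L$, some event $\cA\subset\cN_L\cap\{X_0,X_L\ge-C_0\}$ depending only on $[0,L]$ has $\Psi(\cA)\le(\Lambda+\zeta)L$.
\end{proposition}

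\begin{proof}
Let $\Lambda$ be the lower limit. It suffices to prove the second statement. By Proposition~\ref{prop:ops} there are arbitrarily large $L_0$ and events $\cA_0$, depending only on $[0,L_0]$, such that $\Psi(\cA_0)\le(\Lambda+\zeta/2)L_0$ and $-L_0\le X\le-1/L_0$ throughout $[0,L_0]$ on $\cA_0$.

For large $L$, place $n$ intervals of length $L_0$ in $[0,L]$, with the first starting at $0$, the last ending at $L$, and equal gaps $g\in[\sqrt{L_0},2\sqrt{L_0}]$. Let $\cA$ be the event that $\cA_0$ occurs on each interval and that $X\le0$ in the gaps.

Put $r=e^{-g/2}$. Relative to the stationary law, the transition density across a gap is
\[
m(x,y)=(1-r^2)^{-1/2}\exp\frac{2rxy-r^2(x^2+y^2)}{2(1-r^2)} .
\]
For the process killed at $0$ it is $m(x,y)-m(x,-y)$, which is at least $r/L_0^2$ for $x,y\in[-L_0,-1/L_0]$. The Markov property gives $\P(\cA)\ge(\P(\cA_0)r/L_0^2)^n$.

The $2h$ copies are a linear image of $h+1$ independent copies, and $m(x,y)=1+o(1)$ for $x,y=O(L_0)$. Thus $R(\cA)\le(2R(\cA_0))^n$. It follows that $\Psi(\cA)\le n(\Psi(\cA_0)+O(\sqrt{L_0}))$ with $n\le L/L_0$. Take $L_0$ large and $C_0=L_0$.
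\end{proof}

\section{The Minimal Sums}\label{sec:results}

For $h=1,2$, with the corresponding values of $\theta$ and $\Lambda$, define
\[
\kappa_h=2\Lambda+\frac{h-\theta}2 .
\]

\begin{theorem}
As $N\to\infty$,
\begin{align}
\mathcal V_N,\ \mathcal T_N&=(\log N)^\eta(\log\log N)^{\kappa_1+o(1)},\label{eq:main1}\\
\mathcal E_N&=(\log N)^\delta(\log\log N)^{\kappa_2+o(1)}.\label{eq:main2}
\end{align}
The exponents satisfy
\begin{equation}\label{eq:num}
0.808<\kappa_1<0.840,\qquad 2.318<\kappa_2<2.613 .
\end{equation}
\end{theorem}

Thus none of the four outer bounds in \eqref{eq:old1} and \eqref{eq:old2} is sharp. We do not have a closed form for $\Lambda$, and the theorem does not determine the minima up to constant factors.

Since $\kappa_2>3/2$, the bound $N^2/\mathcal E_N$ falls short of the size of the multiplication table by a factor $\gg(\log\log N)^{0.81}$.

The upper bounds can be inserted into the applications in \cite{BMT}. For example, \cite[Thm.~1.4]{BMT} states that, for fixed $x>0$ and large primes $p$, the theta value $\sum_{n\ge1}\chi(n)e^{-\pi n^2x/p}$ is nonzero for $\gg p/\mathcal E_{\lfloor\sqrt{p/3}\rfloor}$ even characters $\chi$ modulo $p$. This number is now $\gg p(\log p)^{-\delta}(\log\log p)^{-2.613}$, where the exponent was previously $6$.

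\section{Derivations}\label{sec:deriv}

We write $\kappa=\kappa_h$. The bounds \eqref{eq:num} are proved in Appendix~\ref{app:num}.

For a probability vector $c$ on the integers of $(N/2,N]$, let
\[
S_1(c)=\sum_{m,n}(m,n)c_mc_n,\qquad S_2(c)=N^2\sum_n\Bigl(\sum_{mm'=n}c_mc_{m'}\Bigr)^2,
\]
and let $U_h(N)=\min_cS_h(c)\ge1$. With $T=\lfloor\log\log N\rfloor$, we shall prove that
\begin{equation}\label{eq:U}
U_h(N)=e^{hQT}\,T^{\kappa+o(1)} .
\end{equation}

This implies \eqref{eq:main1} and \eqref{eq:main2}. In one direction, $2\mathcal V_N\le\mathcal T_N\le2U_1(N)$ and $\mathcal E_N\le U_2(N)$. In the other, any probability vector on $[1,N]$ gives mass $\gg2^{-i/4}$ to $(x/2,x]$ for some $x=N/2^i$. That block alone contributes $\gg2^{i/2}U_h(x)$ to $\mathcal V_N$ or $\mathcal E_N$. If $x\ge\sqrt N$ we apply \eqref{eq:U}, and otherwise $2^{i/2}\ge N^{1/4}$.

\subsection{Types and a Poisson Model}

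Put
\[
H=(\log T)^2,\qquad \ell=\lceil(\log T)^{20}\rceil,\qquad\gamma=(\log T)^{-1/4}.
\]
Choose integers $\ell=t_0<\dots<t_M=T-\ell$ such that the numbers
\[
u_i=\log\frac{t_i}{T-t_i}-\log\frac{\ell}{T-\ell}
\]
have consecutive differences $\asymp1/\log T$. Then $L:=u_M\sim2\log T$ and $M\ll H$. Let $t_{-1}=0$, $t_{M+1}=T$, $\ell_i=t_i-t_{i-1}$ and $\sigma_i^2=\beta t_i(T-t_i)/T$. For $1\le i\le M$ we have $\sigma_{i-1}^2\asymp\sigma_i^2\asymp\ell_i\log T$. Every $\ell_i$ is $\gg(\log T)^{19}$.

A \emph{type} is a vector $\bk=(k_0,\dots,k_{M+1})$ of nonnegative integers. We write $k$ for its total, and set
\[
j=k-\beta T,\qquad K_i=k_0+\dots+k_i,\qquad x_i(\bk)=\frac{K_i-kt_i/T}{\sigma_i}\quad(0\le i\le M).
\]
The type is \emph{typical} if $|j|\le H$ and $|k_i-\beta\ell_i|\le H\sqrt{\ell_i}$ for all $i$. We shall use repeatedly that
\begin{equation}\label{eq:Qid}
e^{(1-\beta)T}\beta^k=e^{QT}\beta^j .
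\end{equation}

The type of a sequence $(\xi_1,\dots,\xi_T)$ lists its sums over the blocks $(t_{i-1},t_i]$. We define $2h$ random sequences from independent sequences $g_a$, each consisting of $T$ i.i.d.\ Poisson variables.
\begin{itemize}
\item For $h=1$, let $\xi^a=g_0+g_a$, where $g_0$ has rate $b^2$ and $g_1,g_2$ have rate $b$.
\item For $h=2$, let $(\xi^1,\dots,\xi^4)=(g_1+g_2,\ g_3+g_4,\ g_1+g_3,\ g_2+g_4)$, with all rates $\beta/2$.
\end{itemize}
Each $\xi^a$ has rate $\beta$, and their correlations are those of the $X^a$. Let $\pi$ be the law of the type of $\xi^1$, and let $\Pi$ be the joint law of the $2h$ types. For a probability law $\mu$ on types, put
\[
A(\mu)=\sum_{\bk}\frac{\mu(\bk)^2}{\pi(\bk)},\qquad
B(\mu)=\sum_{\bk^1,\dots,\bk^{2h}}\Pi(\bk^1,\dots,\bk^{2h})\prod_a\frac{\mu(\bk^a)}{\pi(\bk^a)} .
\]
For $h=2$, conditioning on the type of $\xi^1+\xi^2$ gives $B(\mu)=\sum(\mu*\mu)^2/(\pi*\pi)$.

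The next proposition is proved in Appendix~\ref{app:transfer}.

\begin{proposition}\label{prop:poisson}
The following hold uniformly over integers $k$ with $|j|\le H$.
\begin{itemize}
\item[(i)] If $\mu$ is supported on typical types of total $k$ with all $x_i\le\gamma/2$, then
\[
A(\mu)^{h(1-\theta)}B(\mu)^\theta\ge T^{\kappa-o(1)} .
\]
\item[(ii)] Fix $\zeta>0$. For large $T$ there are numbers $P_*,R_*\in[T^{-O(1)},1]$, not depending on $k$, with
\[
R_*^\theta P_*^{-h(1+\theta)}\le T^{\kappa+\zeta},
\]
and a set $\cK$ of typical types of total $k$ with $\pi(\cK)\gg P_*$ and $\Pi(\cK^{2h})\ll R_*$. On $\cK$ we have $x_i\le-\gamma/2$ for all $i$, and $x_0,x_M=O_\zeta(1)$.
\end{itemize}
\end{proposition}

\subsection{Lower Bound}

\subsubsection{Counting Estimates and Test Functions}

Split the primes up to $N^2$ into $M+2$ cells at the points $y_i=\exp(e^{t_i})$, $0\le i\le M$. The type of an integer lists the number of its prime factors in each cell, counted without multiplicity if $h=1$ and with multiplicity if $h=2$. We write $k(n)$, $k_i(n)$ and $K_i(n)$ for the associated quantities. By Mertens's theorem, $s_i=\sum1/p$ over cell $i$ equals $\ell_i+O(e^{-t_{i-1}})$ for $1\le i\le M$, and $\ell_i+O(1)$ for the two end cells.

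We use the Halberstam--Richert inequality \cite{HR}: if $g$ is multiplicative and $0\le g(p^a)\ll1.9^a$, then
\begin{equation}\label{eq:HR}
\sum_{n\le x}g(n)\ll\frac x{\log 2x}\exp\sum_{p\le x}\frac{g(p)}p\qquad(x\ge1).
\end{equation}

We also need to count integers of a given type. If all $k_i\le\frac32\ell_i$, then
\begin{equation}\label{eq:harm}
\sum_{m\text{ of type }\bk}\frac1m\ll\prod_i\frac{\ell_i^{k_i}}{k_i!}.
\end{equation}
For $h=1$ this holds because cell $i$ contributes at most $(\sum_p1/(p-1))^{k_i}/k_i!$. The same bound applies to the sum of $1/\varphi(m)$ over squarefree $m$ of type $\bk$. For $h=2$, write $\prod_p(1-z/p)^{-1}=e^{s_iz}F_i(z)$, where $F_i$ has nonnegative coefficients. The coefficient of $z^{k_i}$ is at most $F_i(k_i/s_i)s_i^{k_i}/k_i!$, and $\prod_iF_i(1.6)\ll1$.

It follows that, for $x\in\{N,N^2\}$,
\begin{equation}\label{eq:count}
\#\{x/4<n\le x:\ n\text{ of type }\bk\}\ll Hxe^{-T}\prod_i\frac{\ell_i^{k_i}}{k_i!}.
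\end{equation}
To see this, sum $\log n=\sum_{p^a\|n}\log p^a$ over these $n$. The type of $m=n/p^a$ is $\bk$ with one coordinate lowered by at most $a$, which multiplies the bound \eqref{eq:harm} by at most $(3/2)^a$. For fixed $a$ and $m$, Chebyshev's bound gives $\sum_{p^a\le x/m}\log p^a\ll a2^{-a}x/m$. Summing over $m$, $a$ and the cell gives \eqref{eq:count}.

Let $c[d]=\sum_{d|n}c_n$, so that $S_1(c)=\sum_d\varphi(d)c[d]^2$. By Cauchy--Schwarz, every test function $g\ge0$ satisfies
\begin{equation}\label{eq:dual}
\Bigl(\sum_nc_n\sum_{d|n}g(d)\Bigr)^2\le S_1(c)\sum_{d\le N}\frac{g(d)^2}{\varphi(d)} .
\end{equation}
This inequality is used in \cite{BMT}. Up to normalization, it is also the bound on a cut-off rate by an output distribution \cite[Prop.~1]{LM}, for the channel that maps $n$ to its divisor $d$ with probability $\varphi(d)/n$.

For a set $\cD$ of mass $c(\cD)$, the diagonal terms and Cauchy--Schwarz give
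\begin{equation}\label{eq:diag}
S_h(c)\gg\Bigl(N\sum_nc_n^2\Bigr)^h\ge\Bigl(\frac{Nc(\cD)^2}{|\cD|}\Bigr)^h,\qquad
S_2(c)\ge\frac{N^2c(\cD)^4}{|\cD\cdot\cD|}.
\end{equation}

\subsubsection{The Barrier Is Forced}

We may assume that $S_h(c)\le e^{hQT}T^\kappa$. We now remove $O(H)$ sets, each of mass $O(e^{-\epsilon H})$ for an absolute $\epsilon>0$.

\emph{Too many prime factors.} Let $\cD=\{n:k(n)>\beta T+H\}$. For $h=1$, take $g(d)=b^{\omega(d)}$ on squarefree $d$ in \eqref{eq:dual}. Since $2\beta\log(1+b)-b^2=Q$, we get
\[
S_1(c)\gg c(\cD)^2e^{QT}(1+b)^{2H}.
\]
For $h=2$, inequality \eqref{eq:HR} with $g(n)=(2\beta)^{\Omega(n)}$ gives $|\cD\cdot\cD|\ll N^2e^{-2QT}(2\beta)^{-2H}$. Here $1<2\beta<3/2$, and \eqref{eq:diag} applies.

\emph{Sparse sets.} By \eqref{eq:HR}, $\sum_{n\le N}\beta^{k(n)}\ll Ne^{(\beta-1)T}$. The same bound holds if the summand is multiplied by $\exp(\pm2(k_i(n)-\beta\ell_i)/\sqrt{\ell_i})$. It also holds if the summand is multiplied by $m^{1/(3\log y_i)}$, where $m$ is the $y_i$-smooth part of $n$. Note that $\beta^{-H}\le e^H$. Among integers with $k(n)\le\beta T+H$, each of the conditions
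\[
k(n)<\beta T-H,\qquad|k_i(n)-\beta\ell_i|>H\sqrt{\ell_i},\qquad m>y_i^{H^2}
\]
therefore defines a set of size $\ll Ne^{-QT}\beta^H$. By \eqref{eq:diag} these sets can be removed.

\emph{Crossing the barrier.} Fix $0\le i\le M$, and put $s=t_i$ and $y=y_i$. Let $\cD$ consist of the remaining $n$ with $K_i(n)>\beta s+H^2$. The $y$-rough part of such an $n$ lies in $I=[N/(2y^{H^2}),N]$. This interval lies above $\sqrt N$ and meets $O(H^2e^s)$ dyadic ranges.

For $h=1$, let $g(d)=b^{K_i(d)}\beta^{(k(d)-K_i(d))/2}$ for $d\in I$, and $g(d)=0$ otherwise. Consider the divisors of $n\in\cD$ that consist of its rough part times a squarefree divisor of its smooth part. Since $(1+b)^2=\beta e^\lambda$, they give
\[
\Bigl(\sum_{d|n}g(d)\Bigr)^2\ge e^{\lambda K_i(n)}\beta^{k(n)}\ge e^{\lambda\beta s+\lambda H^2}\beta^{\beta T+H}.
\]
Applying \eqref{eq:HR} in each dyadic range gives
\[
\sum_d\frac{g(d)^2}{\varphi(d)}\ll H^2e^{s-T}e^{b^2s+\beta(T-s)}=H^2e^{(\beta-1)T+(1-b)s}.
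\]
Since $\lambda\beta=1-b$, the terms in $s$ cancel in \eqref{eq:dual}, and
\[
S_1(c)\gg c(\cD)^2e^{QT}e^{\lambda H^2-O(H)} .
\]

For $h=2$, write an element of $\cD\cdot\cD$ as $dd'm$, where $d,d'\in I$ are $y$-rough and $m$ is $y$-smooth. Its weight $\beta^{\Omega(dd')}(2\beta)^{\Omega(m)}$ is at least $\beta^{2\beta T+2H}e^s4^{H^2}$. Since $N^2/(dd')\le4y^{2H^2}$, inequality \eqref{eq:HR} gives
\[
\sum_{m\le N^2/dd'}(2\beta)^{\Omega(m)}\ll\frac{N^2}{dd'}(H^2e^s)^{2\beta-1},\qquad
\sum_{\substack{d\in I\\ d\ y\text{-rough}}}\frac{\beta^{\Omega(d)}}d\ll H^2e^{(\beta-1)(T-s)} .
\]
The total weight is thus $\ll H^6N^2e^{2(\beta-1)T+s}$. Again $s$ cancels, and
\[
|\cD\cdot\cD|\le N^2e^{-2QT+O(H)}4^{-H^2}.
\]
So $\cD$ can be removed in both cases.

\subsubsection{Reduction to the Poisson Model}

The integers that remain have mass $1-o(1)$. Their types are typical and satisfy $x_i\le(H^2+H)/\sigma_i\le\gamma/2$. Some total $k$ carries mass $\gg1/H$. Restricting $c$ to those integers and renormalizing multiplies $S_h(c)$ by at most $T^{o(1)}$. Let $\mu$ be the resulting law of the type.

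Apply Cauchy--Schwarz to $\sum c_n^2$ within each type. By \eqref{eq:diag}, \eqref{eq:count} and \eqref{eq:Qid},
\begin{equation}\label{eq:LA}
S_h(c)\ge T^{-o(1)}\bigl(e^{QT}\beta^jA(\mu)\bigr)^h .
\end{equation}
We claim that also
\begin{equation}\label{eq:LB}
S_h(c)\ge T^{-o(1)}\bigl(e^{QT}\beta^je^{\lambda j}\bigr)^hB(\mu).
\end{equation}

For $h=2$, the type of a product has law $\mu*\mu$. Cauchy--Schwarz within each type, together with \eqref{eq:count}, gives $S_2(c)\gg H^{-1}e^{(1-2\beta)T}(2\beta)^{2k}B(\mu)$. This is \eqref{eq:LB}.

For $h=1$, apply Cauchy--Schwarz to $\sum\varphi(d)c[d]^2$ over the squarefree $d$ of each type $\be$. By \eqref{eq:harm},
\[
S_1(c)\gg\sum_{\be}\Bigl(\sum_{\bk}\mu(\bk)\prod_i\binom{k_i}{e_i}\Bigr)^2\prod_i\frac{e_i!}{\ell_i^{e_i}} .
\]
In the Poisson model, $g_0$ has type $\be$ with probability $e^{-b^2T}\prod_i(b^2\ell_i)^{e_i}/e_i!$. Given that $\xi^1$ has type $\bk$, this probability becomes $(1+b)^{-k}\prod_i\binom{k_i}{e_i}b^{e_i}$. Computing $B(\mu)$ by conditioning on the type of $g_0$ shows that the last display equals $(1+b)^{2k}e^{-b^2T}B(\mu)$. This is \eqref{eq:LB}.

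Finally, take the geometric mean of \eqref{eq:LA} and \eqref{eq:LB} with weights $1-\theta$ and $\theta$. Since $\beta e^{\lambda\theta}=1$, the parameter $j$ disappears. Proposition~\ref{prop:poisson}(i) then gives the lower bound in \eqref{eq:U}.

\subsection{Upper Bound}

\subsubsection{The Weights}

Fix $\zeta>0$, and take $P_*$ and $R_*$ from Proposition~\ref{prop:poisson}(ii). Choose the integer $k$ so that
\begin{equation}\label{eq:j}
e^{h\lambda j}\asymp P_*^h/R_* .
\end{equation}
Then $|j|\ll\log T$, so the proposition supplies a set $\cK$.

Let $r_0=\lceil\sqrt{\log T}\rceil$. For a sequence $\xi$, put $D_r=\xi_1+\dots+\xi_r-kr/T$. Let $\cS$ be the set of sequences with type in $\cK$ such that
\begin{enumerate}
\item $\xi_r=0$ for $r\le r_0$ and for $r>T-r_0$;
\item $D_r\le r_0$ for all $r$, and $D_r\le-H^2$ for $\ell\le r\le T-\ell$;
\item $\xi_r\le H$ for all $r$.
\end{enumerate}
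We claim that, for i.i.d.\ Poisson variables of rate $\beta$,
\begin{equation}\label{eq:PS}
\P(\cS)\ge T^{-o(1)}P_* .
\end{equation}

Given the type, the blocks are independent, and the $k_i$ points of block $i$ are placed in it uniformly. At both ends of an inner block we have $-D_r\gg\gamma\sigma_i$, which is much larger than $H^2$. By the Dvoretzky--Kiefer--Wolfowitz inequality, condition 2 fails in that block with probability at most $2\exp(-\epsilon\gamma^2\sigma_i^2/\ell_i)$, for an absolute $\epsilon>0$. This is $o(1/M)$.

In the first block, condition 1 has probability at least $e^{-2r_0}$. The remaining increments of $D$ in this block are then exchangeable and have a negative sum. Some cyclic shift of them has nonpositive partial sums, so condition 2 has conditional probability at least $1/\ell$. The last block is treated in the same way, running backwards from $D_{T-r_0}=kr_0/T\le r_0$.

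Condition 3 fails with unconditional probability at most $e^{-H}$, which is negligible beside $P_*$. This proves \eqref{eq:PS}.

The \emph{profile} of a squarefree integer is the sequence whose $r$th term counts its prime factors with $r-1<\log\log p\le r$. The reciprocals of the primes in this range sum to $1+O(e^{-r})$. A squarefree $w$ with profile in $\cS$, and with no other prime factors, satisfies $\log w\ll He^{-r_0}\log N=o(\log N)$. Since $H^2e^{-r_0}=o(1)$, summing over these $w$ gives
\begin{equation}\label{eq:Z}
\Sigma:=\sum_w\frac1w\asymp\sum_{\xi\in\cS}\prod_r\frac1{\xi_r!}=e^{\beta T}\beta^{-k}\,\P(\cS).
\end{equation}

Choose $w$ with probability $1/(w\Sigma)$, and then choose a prime $p$ uniformly in $(N/2w,N/w]$. Let $c$ be the law of $n=wp$. Then $p$ is the only prime factor of $n$ above $\sqrt N$, and $c_n\ll e^T/(N\Sigma)$.

\subsubsection{Evaluating the Sums}

Call two integers \emph{close} if their ratio lies in $[1/2,2]$.

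For $h=1$, consider $n_a=w_ap_a$ and write $w_a=d_0d_a$ with $d_0=(w_1,w_2)$. The case $p_1=p_2$ forces $d_1$ and $d_2$ to be close. Summing over the primes gives
\[
S_1(c)\ll\Sigma^{-2}\sum\frac{1+e^T\mathbf 1\{d_1,d_2\text{ close}\}}{d_0d_1d_2}.
\]

For $h=2$, in a solution of $n_1n_2=n_3n_4$ we may assume that $p_1=p_3$ and $p_2=p_4$. With $d_1=(w_1,w_3)$ we then have
\[
(w_1,w_2,w_3,w_4)=(d_1d_2,\ d_3d_4,\ d_1d_3,\ d_2d_4),
\]
where $d_2$ and $d_3$ are close. Hence
\[
S_2(c)\ll e^{2T}\Sigma^{-4}\sum\frac{\mathbf 1\{d_2,d_3\text{ close}\}}{d_1d_2d_3d_4}.
\]

Classify the terms by the last index $r$ at which one of the two close integers has a prime factor, with $r=0$ if both equal $1$. Once all other primes are fixed, one such prime is confined to an interval $[z,4z]$, where the reciprocals sum to $O(e^{-r})$. For prescribed profiles $g_a$ of the $d_a$, the sum of reciprocals is therefore
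\[
\ll He^{-r}\prod_{a,s}\frac1{g_{a,s}!} .
\]
The term without the closeness condition in $S_1(c)$ is covered by including $r=T$.

Let $\P_r$ be the Poisson model modified at the indices above $r$ as follows: the two sequences belonging to the close integers vanish there, and each other sequence has rate $\beta$. Write $\xi_{\le r}=\xi_1+\dots+\xi_r$. When every $\xi^a$ has total $k$, the product $\prod1/g_{a,s}!$ equals the $\P_r$-probability of the profiles multiplied by
\[
e^{\beta T+br}\beta^{-k}e^{\lambda\xi^1_{\le r}}\quad(h=1),\qquad
e^{2\beta T}\beta^{-2k}\,2^{\xi^1_{\le r}+\xi^2_{\le r}}\quad(h=2).
\]
Now use \eqref{eq:Z} and \eqref{eq:Qid}, together with $\lambda\beta=1-b$ for $h=1$ and $2\lambda\beta=1$ for $h=2$. In both cases we obtain
\[
S_h(c)\ll\frac{H(e^{QT}\beta^j)^h}{\P(\cS)^{2h}}\sum_{r=0}^Te^{h\lambda jr/T}\,
\E_r\Bigl[e^{\lambda\sum_{a\le h}D_r(\xi^a)};\ \xi^1,\dots,\xi^{2h}\in\cS\Bigr].
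\]
By condition 2, the exponential inside the expectation is always at most $T^{o(1)}$. We distinguish three ranges of $r$.

If $r<\ell$, then $e^{h\lambda jr/T}\ll1$. Under $\P_r$ the sequences $\xi^1,\dots,\xi^h$ are independent and have rate $\beta$. These terms therefore sum to at most $T^{o(1)}\P(\cS)^h$.

If $\ell\le r\le T-\ell$, each term is at most $e^{O(H)-\lambda H^2}$, which is negligible.

If $r>T-\ell$, then $e^{h\lambda jr/T}\ll e^{h\lambda j}$. The blocks $0,\dots,M$ have the same law as in the unmodified model, and their counts determine the counts in the last block. Since $x_M=O_\zeta(1)$ on $\cK$, those last counts are $\beta\ell+O_\zeta(\sqrt\ell)$. By the local limit theorem they have probability $\gg_\zeta\ell^{-(h+1)/2}$ in the unmodified model. These terms therefore sum to at most $T^{o(1)}e^{h\lambda j}\Pi(\cK^{2h})$.

Combining the three ranges with \eqref{eq:PS} gives
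\[
S_h(c)\le T^{o(1)}e^{hQT}\beta^{hj}\bigl(P_*^{-h}+e^{h\lambda j}R_*P_*^{-2h}\bigr).
\]
By \eqref{eq:j} the two terms are comparable, and $\beta^{hj}=e^{-\theta h\lambda j}\asymp(R_*/P_*^h)^\theta$. Thus $S_h(c)\le e^{hQT}T^{\kappa+\zeta+o(1)}$. As $\zeta$ is arbitrary, \eqref{eq:U} follows.

\appendix

\section{Proof of Proposition~\ref{prop:poisson}}\label{app:transfer}

\emph{A local limit estimate.} Let $\bX=(X_{u_0},\dots,X_{u_M})$, with density $p$. Let $p_*$ be the joint density of $\bX^1,\dots,\bX^{h+1}$. Attach to each type the box $x(\bk)+\prod_i[0,1/\sigma_i)$, of volume $\Delta=\prod_i\sigma_i^{-1}$. The boxes of types with the same total are cells of a single grid.

The counts of $\xi^1,\dots,\xi^{h+1}$ in block $i$ form a sum of $\ell_i$ i.i.d.\ aperiodic vectors in $\mathbb Z^{h+1}$ with exponential moments. By the local limit theorem for moderate deviations \cite{Richter}, their point probabilities within $O(H\sqrt{\ell_i})$ of the mean equal the corresponding Gaussian density times $1+O(H^3/\sqrt{\ell_i})$. These errors sum to $o(1)$ over all blocks. Moving every count by $O(1)$ also changes the joint Gaussian density only by a factor $1+o(1)$.

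For Gaussian counts, $x(\bk)$ is a normalized Brownian bridge. It has the law of $\bX$ and is independent of the total. Hence, for typical types of a common total,
\begin{equation}\label{eq:llt}
\begin{aligned}
\pi(\bk^1)&\asymp T^{-1/2}\Delta\,p(z^1),\\
(\pi*\pi)(\bk^1+\bk^2)&\asymp T^{-1/2}\Delta\,(p*p)(z^1+z^2),\\
\Pi(\bk^1,\dots,\bk^{2h})&\asymp(T^{-1/2}\Delta)^{h+1}p_*(z^1,\dots,z^{h+1}),
\end{aligned}
\end{equation}
whenever each $z^a$ lies in the box of $\bk^a$. For $h=2$, the last line assumes $\bk^1+\bk^2=\bk^3+\bk^4$.

\emph{Proof of (i).} Choose $\bk$ according to $\mu$, and then a uniform point of its box. Let $\nu$ be the density of this point, and put $F=\nu/p$. Then $\E F=1$, and \eqref{eq:llt} gives $\E F^2\asymp T^{-1/2}A(\mu)$. For $h=1$ it also gives $R(F)\asymp B(\mu)$.

For $h=2$ we have $R(F)=\int(\nu*\nu)^2/(p*p)$. The function $\nu*\nu$ is an average of translates, by less than one box, of the step function with values $(\mu*\mu)/\Delta$. Convexity and \eqref{eq:llt} give $R(F)\ll T^{-1/2}B(\mu)$. In both cases,
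\[
A(\mu)^{h(1-\theta)}B(\mu)^\theta\gg T^{(h-\theta)/2}e^{\Psi(F)} .
\]

Since $L\sim 2\log T$, it remains to show that $\Psi(F)\ge(\Lambda-o(1))L$. We may assume that $\Psi(F)\ll L$. The function $F$ vanishes unless all coordinates are at most $\gamma$. Parts (b) and (d) of Proposition~\ref{prop:ops} give an event $\cA$, determined by $\bX$, on which all coordinates are at most $-\gamma$ and for which $\Psi(\cA)\le\Psi(F)+o(L)$.

Given such a value of $\bX$, the conditional mean of $X$ is at most $-\gamma/2$ throughout $[0,L]$. Between consecutive sampling points, the fluctuation around this mean is a bounded multiple of a Brownian bridge of duration $O(1/\log T)$. It exceeds $\gamma/2$ with probability at most $\exp(-\epsilon\sqrt{\log T})=o(1/M)$. Thus $\P(\cA\cap\cN_L)\ge\P(\cA)/2$, and part (c) gives $\Phi(L)\le\Psi(F)+o(L)$.

\emph{Proof of (ii).} By Propositions~\ref{prop:ops} and~\ref{prop:limit} there is an event $\cA_0$ with $\Psi(\cA_0)\le(\Lambda+\zeta/4)L$, on which $-L\le X\le-2\gamma$ throughout $[0,L]$ and $X_0,X_L=O_\zeta(1)$. We smooth this event before discretizing it. Let $\tau=(\log T)^{-5}$, let $\bX'$ be an independent copy of $\bX$, and put
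\[
F(z)=\P\bigl(\cA_0\bigm|\sqrt{1-\tau^2}\,\bX+\tau\bX'=z\bigr)=\E F_0\bigl(\sqrt{1-\tau^2}\,z+\tau\bX'\bigr),
\]
where $F_0=\P(\cA_0|\bX)\in[0,1]$. By Proposition~\ref{prop:ops}(a), $\Psi(F)\le\Psi(\cA_0)$. Take $v\ge e^{-O(L)}$ from part (b), and put
\[
\cA=\{v<F\le2v\},\qquad\cA^+=\{F>v/2\}.
\]

Since $\P(\max_i|\bX'_i|>L)=o(v)$, each point of $\cA$ lies within $O(\tau L)=o(\gamma)$ of the support of $F_0$ in the supremum norm.

Next let $e$ be any vector with $|e_i|\le3/\sigma_i$. Its squared Cameron--Martin norm with respect to $\bX$ is $\ll\sum_i1/\ell_i\ll(\log T)^{-17}$. Shifting $\bX'$ by $\sqrt{1-\tau^2}\,e/\tau$ therefore changes its density by a factor $1+o(1)$, outside an event of probability $O(e^{-L^2/2})=o(v)$. Consequently
\begin{equation}\label{eq:robust}
\cA+e\subset\cA^+ .
\end{equation}

Let $\cK$ consist of the integer vectors of total $k$ whose boxes meet $\cA$. They satisfy $-2L\le x_i\le-\gamma/2$ and $x_0,x_M=O_\zeta(1)$. They are typical types, because $k_i=\beta\ell_i+O((\log T)^{3/2}\sqrt{\ell_i})$.

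Suppose that $\bk^1,\dots,\bk^{2h}\in\cK$ have positive $\Pi$-probability and that $\bX^a$ lies in the box of $\bk^a$ for $a\le h+1$. Then \eqref{eq:robust} places all $2h$ vectors $\bX^a$ in $\cA^+$. Hence \eqref{eq:llt} gives
\[
\pi(\cK)\gg P_*:=T^{-1/2}\P(\cA),\qquad\Pi(\cK^{2h})\ll R_*:=T^{-(h+1)/2}R(\cA^+).
\]
Both numbers are at least $T^{-O(1)}$, since $\Psi(\cA)\ll L$. Finally, Proposition~\ref{prop:ops}(b) gives
\[
R_*^\theta P_*^{-h(1+\theta)}\le T^{(h-\theta)/2}e^{\Psi(F)+O(\log L)}\le T^{\kappa+\zeta}.\qquad\qed
\]

\section{Derivation of \eqref{eq:num}}\label{app:num}

\emph{Upper bounds.} We use the following result \cite{BS}. Suppose that the trace of an open convex cone in $\mathbb R^d$ on the unit sphere has first Dirichlet eigenvalue $q(q+d-2)$, with $q>0$. Then Brownian motion from a fixed interior point stays in the cone up to time $t$ with probability $O(t^{-q/2})$. By scaling and convexity, the same bound holds for a Gaussian starting point.

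The event defining $R(\cN_L)$ confines an $(h+1)$-dimensional Brownian motion to such a cone during $[1,e^L]$. Taking $\cA=\cN_L$ therefore gives
\begin{equation}\label{eq:kub}
\kappa\le h(1+\theta)-\theta q+\frac{h-\theta}2 .
\end{equation}

For $h=1$ the cone is a wedge of angle $\arccos(-\rho)$. So $q=\pi/\arccos(-\rho)>1.711$, and $\kappa_1<0.840$.

For $h=2$ the cone is congruent to $\{|z_1|,|z_2|<z_3\}$, which covers one sixth of the sphere. By the Faber--Krahn inequality on the sphere \cite{Sperner}, its eigenvalue is at least that of the cap $\{z_3>2/3\}$. On this cap the function $f=(z_3-\frac23)(z_3+\frac16)$ is positive, and the spherical Laplacian satisfies
\[
-\frac{\nabla^2 f}{f}=\frac{3(2z_3+1)}{z_3+1/6}\ge\frac{54}7 .
\]
Barta's inequality gives $q(q+1)\ge54/7$. So $q>2.322$, and \eqref{eq:kub} gives $\kappa_2<2.613$.

\emph{Lower bounds.} We first recall why
\[
\psi(L):=\P(X<-1\text{ on }[0,L])\ll e^{-L};
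\]
the exponent goes back to \cite{Breiman}. Stopping the martingale $e^u(X_u^2-1)$ when $X$ reaches $-1$ shows that the part of this event with $X_L\le-5/4$ has probability at most $2e^{-L}$. The transition density over unit time is at most $1$, so the other part has probability at most $\psi(L-1)/4$. Since $e/4<1$, the bound follows by induction.

Now let $\cA\subset\cN_L$ with $\Psi(\cA)\ll L$. Put $Y=-\int_0^LX_u\,du$, which is Gaussian with variance $4L+O(1)$. By Proposition~\ref{prop:ops}(c), at a cost $O(\log L)$ we may assume that on $\cA$
\[
|X_0|,|X_L|\le L^{2/3},\qquad Y\in[mL,mL+1],
\]
for some $0\le m\ll1$.

With $W$ as in \eqref{eq:W}, we have $\E[e^{W-(1+L/4)/2};\cN_L]=\psi(L)$, and $W\ge-mL/4-o(L)$ on $\cA$. Together with $\P(\cN_L)\ll e^{-L/2}$, this gives
\[
-\log\P(\cA)\ge\max\Bigl\{\frac12,\frac78-\frac m4\Bigr\}L-o(L).
\]

We also have
\[
\log\frac{R(\cA)}{\P(\cA)^{2h}}\ge\frac{a_hm^2L}4-o(L),\qquad a_1=\frac\rho{1+\rho},\quad a_2=1 .
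\]
For $h=1$, apply Proposition~\ref{prop:ops}(a) with $V=Y$. On $[mL,mL+1]^2$, the joint density of $(Y^1,Y^2)$ is $\exp(a_1m^2L/4+O(1))$ times the product of its marginals. For $h=2$, apply Cauchy--Schwarz to \eqref{eq:R}, which gives $\P(\cA)^4\le R(\cA)\,\P(Y^1+Y^2\ge2mL)$.

It follows that
\[
\Lambda\ge\min_{m\ge0}\Bigl\{h(1-\theta)\max\Bigl\{\frac12,\frac78-\frac m4\Bigr\}+\frac{\theta a_hm^2}4\Bigr\}.
\]
The minimum is attained at $m=3/2$ for $h=1$, and at $m=(1-\theta)/\theta$ for $h=2$. With the respective values of $\theta$, this yields
\begin{align*}
\kappa_1&\ge\frac32(1-\theta)+\frac{9\theta\rho}{8(1+\rho)}>0.808,\\
\kappa_2&\ge\frac92-4\theta-\frac{(1-\theta)^2}{2\theta}>2.318 .
\end{align*}

\end{document}
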